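\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\oO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fw}{\mathfrak w}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\CO}{\mathrm{CO}}
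\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\title{Stable pair invariants of local Calabi-Yau 4-folds in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Calabi-Yau 4-fold which is the total space of $L_1\oplus L_2$ over a smooth projective surface $S$. Cao-Kool-Monavari wrote its stable pair invariants as integrals over Hilbert schemes of points on $S$, assuming that $b_1(S)=p_g(S)=0$ and that no stable pair leaves or thickens the zero section.

We remove all of these assumptions. For every surface, curve class and descendent insertion, we give a finite formula on products of Hilbert schemes of points and divisors on $S$. When the moduli space is not proper, the formula computes the equivariant invariants.

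We also answer their question about Carlsson-Okounkov numbers. The agreement they observed follows from the residue theorem when $L_1^{-1},L_2^{-1}$ are nef and $L_1L_2=2$, and it fails in general.
\end{abstract}

\section{Introduction}

\subsection{Stable pair invariants of Calabi-Yau 4-folds}

Let $X$ be a Calabi-Yau 4-fold. A stable pair on $X$ is a section $s\colon\oO_X\to F$, with 0-dimensional cokernel, of a pure 1-dimensional sheaf with proper support. Pairs with $[F]=\beta$ and $\chi(F)=n$ form a moduli space $P_n(X,\beta)$. If it is proper and oriented, it has a virtual class of complex dimension $n$ \cite{BJ,OT1,OT2}. A class $\xi\in H^4(X)$ gives an incidence class $\tau(\xi)\in H^2(P_n(X,\beta))$, and one sets
$$P_{n,\beta}(\xi)=\int_{[P_n(X,\beta)]^{\vir}}\tau(\xi)^n .$$

Cao-Maulik-Toda \cite{CMT} conjectured a relation between stable pair invariants and the Gopakumar-Vafa type invariants of Klemm-Pandharipande \cite{KP}. Karpov-Thimm \cite{KaT} recently proved their genus zero and genus one correspondences for projective $X$, and Cao \cite{Cao} proved the GW/$\mathrm{DT}_4$ conjecture for local $\PP^2$. Wall-crossing formulae are now available as well \cite{Boj,BKLT}. These results compare different curve counting theories. Our aim is to calculate the stable pair side directly, on any local surface and including the non-proper case.

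\subsection{Stable pair invariants of local surfaces}\label{sec:intro}

Let $S$ be a smooth connected complex projective surface, let $L_1\otimes L_2\cong K_S$, and let $\pi\colon X=\Tot_S(L_1\oplus L_2)\to S$. We write $g(\beta)=1+\frac12\beta(\beta+K_S)$ and $\chi(\beta)=\chi(\oO_S(\beta))$, and $[\pt]$ for the point class of $S$ or its pull-back. On $S^{[m]}$, let $L^{[m]}$ be the tautological bundle and $T_{S^{[m]}}(L)$ the twisted tangent class of \cite{CO}. The starting point is the following result.

\begin{thm}[Cao-Kool-Monavari {\cite[Thm.~1.5]{CKM}}]\label{thm:CKM}
Suppose $b_1(S)=p_g(S)=0$, $n\geqslant0$, and $P_n(X,\beta)\cong P_n(S,\beta)\neq\varnothing$. Put $m=n+g(\beta)-1$ and $h=c_1(\oO(1))$. Then
\begin{equation}\label{eq:CKM}
P_{n,\beta}([\pt])=(-1)^{\beta L_2+n}\int_{S^{[m]}\times\PP^{\chi(\beta)-1}}c_m(\oO_S(\beta)^{[m]}(1))\frac{h^n(1+h)^{\chi(L_1(\beta))}(1-h)^{\chi(L_2(\beta))}c(T_{S^{[m]}}(L_1))}{c(L_1(\beta)^{[m]}(1))\,c((L_2(\beta)^{[m]}(1))^\vee)},
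\end{equation}
where the right hand side is zero if $\chi(\beta)\leqslant0$ or $\beta^2<0$.
\end{thm}

The isomorphism $P_n(X,\beta)\cong P_n(S,\beta)$ is rare. For $(\PP^2,\oO(-1),\oO(-2))$ and $n\geqslant0$, it fails in every degree greater than four \cite[Prop.~3.9]{CKM}.

In general, let $T=\C^*$ act on $L_1$ and $L_2$ by the characters $\ft$ and $\ft^{-1}$, and put $t=c_1(\ft)$. The locus $P_n(X,\beta)^T$ is projective, so integrals over $[P_n(X,\beta)]^{\vir}$ are defined by localization; see \eqref{eq:def}. They are the usual integrals when $P_n(X,\beta)$ is proper. Let $\FF$ denote the push-forward to $S\times P_n(X,\beta)$ of the universal sheaf. An \emph{insertion} $\Phi(\FF)$ is a polynomial in $t$ and the equivariant classes $\int_S\ch_i(\FF)\cup\alpha$, with $\alpha\in H^*(S,\mathbb Q)$. By Grothendieck-Riemann-Roch, these include all descendents, and $\tau([\pt])=\int_S c_1(\FF)\cup[\pt]$.

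For equivariant $K$-classes $E,F$ on a product $S\times B$, let $\langle E,F\rangle$ be the class on $B$ of the relative $\RHom$. We define
$$\sV(F)=\langle\oO,F\rangle-\langle F,F\rangle+\langle F,FL_1\ft\rangle .$$
A superscript $T$ denotes the $T$-invariant part. Let $H_\delta$ be the Hilbert scheme of effective divisors of class $\delta$, with its Seiberg-Witten virtual class $[H_\delta]^{\vir}$ \cite{DKO}. In particular, $H_0$ is a point.

\smallskip
\noindent\textbf{Rows.} A \emph{row} is a possibly empty sequence $\rho=(m_0,\delta_0;\ldots;m_\ell,\delta_\ell)$ of integers $m_i\geqslant0$ and effective classes $\delta_i$, which may be zero except for $\delta_\ell$. Put $B_\rho=\prod_i S^{[m_i]}\times H_{\delta_i}$. Let $\cI_i$ and $\cD_i$ be the universal ideal sheaves and divisors on $S\times B_\rho$. Set $\cJ_i=\cI_i(\cD_i+\dots+\cD_\ell)$, $\cJ_{\ell+1}=\oO$, $m_{\ell+1}=0$, and
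\begin{gather*}
\sF_\rho=\sum_{i=0}^\ell(1-\cJ_i^\vee)(L_1\ft)^{-i},\qquad
\sT_\rho=\sum_{i=0}^\ell\big(\langle\cJ_{i+1},\cJ_i\rangle-\langle\cJ_i,\cJ_i\rangle\big),\\
[B_\rho]^{\vir}=\prod_{i=0}^\ell c_{m_i+m_{i+1}}\big(\langle\oO,\oO(\cD_i)\rangle-\langle\cJ_{i+1},\cJ_i\rangle\big)\cap\prod_{i=0}^\ell[S^{[m_i]}]\times[H_{\delta_i}]^{\vir}.
\end{gather*}

\noindent\textbf{Diagrams.} Fix $\beta\neq0$ and an ample divisor $\omega$. Choose a line bundle $M$ on $S$, for instance a large multiple of $\omega$, such that
\begin{equation}\label{eq:M}
M\beta'\geqslant g(\beta')\quad\text{for all effective }\beta'\neq0\text{ with }2\beta'\leqslant\beta .
\end{equation}
Here $\beta'\leqslant\beta$ means that $\beta-\beta'$ is effective or zero. Take rows $\rho_0,\dots,\rho_r$, of which only $\rho_0$ may be empty, and integers $1\leqslant j_1\leqslant\dots\leqslant j_r<\omega\beta$. Introduce independent characters $\fw_a$ with $w_a=c_1(\fw_a)$. Put $W_0=\oO$ and, for $1\leqslant a\leqslant r$,
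$$W_a=M^{-1}(L_2\ft^{-1})^{-j_a}\fw_a^{-1},\qquad \mathsf E_a=\Big\langle W_a,\sum_{b=0}^aW_b\sF_{\rho_b}\Big\rangle^T,\qquad \nu_a=\rk\mathsf E_a .$$
We call these data a \emph{diagram} $\Delta$ if all $\nu_a$ are positive. We then set $[B_\Delta]^{\vir}=\prod_a[B_{\rho_a}]^{\vir}$ and
$$\sF_\Delta=\sum_{a=0}^rW_a\sF_{\rho_a},\qquad \mathsf N_\Delta=\sV(\sF_\Delta)+\sum_{a=1}^r\mathsf E_a-\sum_{a=0}^r\sT_{\rho_a}.$$
The class $\mathsf N_\Delta$ has no part of trivial weight, so its equivariant Euler class is invertible. The \emph{class} of $\Delta$ is $(c_1,\chi)$ of $\sF_\Delta$ on a fibre $S$. There are finitely many diagrams of class $(\beta,n)$. Indeed, $\beta$ bounds $r$ and the $\delta$'s, and then $n$ determines the sum of the $m$'s.

\begin{thm}\label{thm:main}
For any $S,L_1,L_2$, any $\beta\neq0$ and $n\in\mathbb Z$, and any insertion $\Phi$, we have
\begin{equation}\label{eq:main}
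\int_{[P_n(X,\beta)]^{\vir}}\Phi(\FF)=(-1)^{\beta L_2+n}\sum_{\Delta}(-1)^r\Res\int_{[B_\Delta]^{\vir}}\frac{w_1^{\nu_1-1}\cdots w_r^{\nu_r-1}\,\Phi(\sF_\Delta)}{e(\mathsf N_\Delta)} .
\end{equation}
The sum is over diagrams of class $(\beta,n)$, and $\Res$ is the coefficient of $(w_1\cdots w_r)^{-1}$ in the expansion for $|w_1|\ll\dots\ll|w_r|\ll|t|$. The orientation is that of Section \ref{sec:fixed}, which extends the one in Theorem \ref{thm:CKM}.
\end{thm}

The right hand side of \eqref{eq:CKM} is the term of the diagram with the single row $(m,\beta)$. The other terms account for all thickened pairs. The theorem also applies to surfaces with holomorphic 2-forms.

\begin{cor}\label{cor:pg}
If $p_g(S)>0$, each $[H_\delta]^{\vir}$ in \eqref{eq:main} can be replaced by $\mathrm{SW}(\delta)$ times a point, where $\mathrm{SW}(\delta)=\deg[H_\delta]^{\vir}$. Thus all invariants vanish unless $\beta$ is a sum of classes with $\mathrm{SW}\neq0$, and $P_{n,\beta}([\pt])=0$ for $n>0$.
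\end{cor}

\subsection{Carlsson-Okounkov numbers}

The numbers $\CO_m=\int_{S^{[m]}}c_{2m}(T_{S^{[m]}}(L_1))$ are given by \cite{CO}
$$\sum_{m\geqslant0}\CO_m\,q^m=\prod_{k\geqslant1}(1-q^k)^{L_1L_2-c_2(S)} .$$
Every non-zero value of \eqref{eq:CKM} computed in \cite{CKM} equals $\pm\CO_m$, and \cite[Rem.~1.9]{CKM} leaves open whether there is a reason for this.

\begin{thm}\label{thm:CO}
Suppose $L_1^{-1},L_2^{-1}$ are nef and $L_1L_2=2$. Let $\beta\neq0$ and $n\geqslant0$ satisfy $P_n(X,\beta)\cong P_n(S,\beta)\neq\varnothing$, and put $m=n+g(\beta)-1$. Then
$$P_{n,\beta}([\pt])=\begin{cases}(-1)^{\beta K_S}\,\CO_m&\text{if }n\leqslant\min(-\beta L_1,-\beta L_2),\\0&\text{otherwise.}\end{cases}$$
\end{thm}

This covers all the local surfaces of \cite{CKM}, which have $K_S^2\geqslant8$, as well as those with $4\leqslant K_S^2\leqslant7$. Nefness cannot be omitted. In Section \ref{sec:counter} we give an example satisfying the other hypotheses, with $P_{0,\beta}=20$ and $\CO_m=12$. Outside the range of Theorem \ref{thm:CO}, we do not evaluate the sum \eqref{eq:main} in closed form.

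\subsection{Method}

Fixed pairs supported on the threefold $Y=\Tot_S(L_1)$ form nested Hilbert schemes, whose virtual classes were calculated by Gholampour-Thomas \cite{GT}. The difficulty lies in the other fixed pairs. Since $T$ must preserve the volume form, it does not separate the two fibre directions. We add a second section in the lowest degree of the sheaf and localize with respect to its scaling. This splits off a pair supported on $Y$ and gives a recursion in $\beta$.

The idea of adding a framing and taking a residue comes from Mochizuki's wall-crossing \cite{Moc} and Nekrasov's non-perturbative Dyson-Schwinger equations \cite{Nek}; see also \cite{AKL}. The description of pairs on $\Tot(K_Y)$ in terms of $Y$ is used in \cite{CMT,CKM,Boj}.

\section{Background}

\subsection{Virtual classes}

All (co)homology has rational coefficients. Let $P$ be a quasi-projective scheme with an obstruction theory $\TT^\vee\to\mathbb L_P$ and a symmetric isomorphism $\theta\colon\TT\cong\TT^\vee[-2]$. A self-dual resolution $\TT\cong\{R\to E\to R^*\}$ determines a cone $C$ in the orthogonal bundle $E$. We assume that $C$ is isotropic. This holds if the data come from a $(-2)$-shifted symplectic structure, and it is inherited by fixed loci \cite[Sect.~4, 7]{OT1}.

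For us $E$ has even rank. An orientation is then a continuous assignment of signs to the maximal isotropic subspaces of the fibres $E_p$, such that the signs of $\Lambda,\Lambda'$ differ by $(-1)^{\dim\Lambda/\Lambda\cap\Lambda'}$. If $\Gamma\subseteq E_p$ is the image of $R_p$ and $\Gamma\subseteq\Lambda$, then $\Lambda/\Gamma\subseteq H^1(\TT_p)$ is given the sign of $\Lambda$. An orientation determines the Oh-Thomas class $[P]^{\vir}$, which has the following properties.
\begin{itemize}
\item[(V1)] If $\Lambda\subseteq E$ is a positive maximal isotropic subbundle, then $\sqrt e(E)=e(\Lambda)$. If moreover $C\subseteq\Lambda$, then $[P]^{\vir}=0^!_\Lambda[C]$ \cite[Sect.~3, 8]{OT1}.
\item[(V2)] Give $P'\times P''$ the direct sum of the oriented obstruction theories, and suppose $P''$ is as in (V1). Then $[P'\times P'']^{\vir}=[P']^{\vir}\times[P'']^{\vir}$. This is the split case of the virtual pull-back formula of \cite{Par}.
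\item[(V3)] If all data are $\C^*$-equivariant, then $[P]^{\vir}$ is the push-forward of $[P^{\C^*}]^{\vir}/\sqrt e(\TT^{\mov})$, where $\sqrt e(\TT^{\mov})=e(R^{\mov})/\sqrt e(E^{\mov})$. The orientations of $\TT^{\fix}$ and $\TT^{\mov}$ must multiply to that of $\TT$ \cite[Thm.~7.1]{OT1}, \cite[App.~A]{Par}.
\end{itemize}

\subsection{Orientations}

A \emph{half} of $\TT$ is a distinguished triangle $A^\vee[-2]\to\TT\to A$, with $A$ perfect of amplitude $[-1,2]$, such that $(\mathrm{id},\theta,\mathrm{id})$ is an isomorphism onto the dual triangle. Let $\Lambda_p\subseteq H^1(\TT_p)$ be the image of $H^1(A_p)^*$.

\begin{lem}\label{lem:ori}
Given a half $A$, the subspaces $\Lambda_p$ are maximal isotropic, and there is an orientation in which $\Lambda_p$ has sign $(-1)^{h^1(A_p)+h^2(A_p)}$ for all $p$. These orientations are compatible with direct sums. For an equivariant half, $\sqrt e(\TT^{\mov})=e(A^{\mov})$.
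\end{lem}

\begin{proof}
Over an affine open set, represent $A$ by free modules $A^{-1}\to\dots\to A^2$. By averaging, we can represent the connecting map $A\to A^\vee[-1]$ by a self-dual chain map. Its shifted cone represents $\TT$ and carries the hyperbolic form $\theta_0$. The self-adjoint automorphism $u=\theta_0^{-1}\theta$ is the identity on both outer terms of the triangle, so $(u-1)^2=0$. Hence $\frac12(1+u)$ is an isometry from $\theta$ to $\theta_0$ which preserves the triangle. We may therefore take
$$R=(A^0\oplus A^{2*})/A^{-1},\qquad E=A^1\oplus A^{1*}.$$

Give $A^1$ the sign $(-1)^{\rk A^2}$, so that $A^{1*}$ has sign $(-1)^{\rk A^1+\rk A^2}$. The subspace $(A_p^{1*}\cap\Gamma^\perp)+\Gamma$ is maximal isotropic and reduces to $\Lambda_p$. It meets $A^{1*}_p$ in codimension $\rk(A^0_p\to A^1_p)$. Since
$$\rk A^1-\rk A^2-\rk(A^0_p\to A^1_p)=h^1(A_p)-h^2(A_p),$$
the sign of $\Lambda_p$ is as claimed. This description does not involve the local choices, so the local orientations glue. It is visibly compatible with direct sums.

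Finally, splitting into positive and negative weights gives $\sqrt e(\TT^{\mov})=\pm e(\TT^{>0})=\pm e(A^{\mov})$, with a locally constant sign. We find the sign at one point, using the above model equivariantly for $A^{\mov}$. There $e(R)=(-1)^{\rk A^2}e(A^0)e(A^2)/e(A^{-1})$ and $\sqrt e(E)=(-1)^{\rk A^2}e(A^1)$, so the sign is $+$.
\end{proof}

\subsection{Nested Hilbert schemes}

For a row $\rho$, let $\iota\colon S_\rho\hookrightarrow B_\rho$ be the nested Hilbert scheme defined by $\cI_{i+1}(-\cD_i)\subseteq\cI_i$ for $0\leqslant i\leqslant\ell$, where $\cI_{\ell+1}=\oO$.

\begin{thm}[Gholampour-Thomas {\cite[Thm.~5 and Sect.~5]{GT}}]\label{thm:GT}
The scheme $S_\rho$ has a virtual class with virtual tangent class $\sT_\rho$, and $\iota_*[S_\rho]^{\vir}=[B_\rho]^{\vir}$.
\end{thm}

By Siebert's formula \cite[Thm.~4.6]{Sie}, every perfect obstruction theory on $S_\rho$ with tangent class $\sT_\rho$ gives this virtual class.

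\section{Moduli spaces}

\subsection{Framed pairs}

Let $W$ be an equivariant vector bundle on $S$. We suppress pull-backs. A \emph{$W$-pair} is a map $s\colon W\to F$ with 0-dimensional cokernel, where $F$ is a pure 1-dimensional sheaf on $X$ with proper support. Note that $X=\Tot_Y(K_Y)$ for $Y=\Tot_S(L_1)$. Let $\overline Y\supseteq Y$ be the projective completion over $S$. Let $p\colon\overline X\to\overline Y$ be the projective completion of $\Tot(K_{\overline Y})$, with divisor at infinity $D$. Then $K_{\overline X}\cong\oO(-2D)$, compatibly with $T$.

The $W$-pairs on $\overline X$ with a given Hilbert polynomial have a projective fine moduli scheme \cite{Lin}. Those supported in $X$ form an open subscheme. We write $P^W$ for the union of these open subschemes, and $I=\{W\to F\}$ for the universal complex.

\begin{prop}\label{prop:half}
The scheme $P^W$ has an isotropic symmetric obstruction theory with
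$$\TT=\RHom_{\overline X}(I,I(-D))[1],$$
and a half $A$ of class $\sV(\FF)+\langle W-\oO,\FF\rangle$. Both are equivariant for $T$ and for automorphisms of $W$. For $W=\oO$, this is the usual obstruction theory $\RHom_X(I,I)_0[1]$ with its Serre pairing.
\end{prop}

\begin{proof}
Let $\mathfrak M$ be the derived stack of perfect complexes $I$ on $\overline X$ together with an isomorphism $I|_D\cong W$. Its tangent complex is $\TT$. Spaide's theorem on framed mapping stacks \cite{Spa} applies when $2D$ is anticanonical, and gives a $(-2)$-shifted symplectic structure whose underlying pairing is Serre duality. We show that $P^W$ is open in the classical truncation of $\mathfrak M$.

By Orlov's decomposition \cite{Orl}, any family of complexes on $\overline X$ is canonically an extension
\begin{equation}\label{eq:orlov}
p^*U\to I\to p^*(G\otimes K_{\overline Y}^{-1})(-D),
\end{equation}
with $U,G$ families of complexes on $\overline Y$. As $p_*\oO(D)=\oO\oplus K_{\overline Y}^{-1}$, the extension is given by two maps
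$$\psi\colon G\to U[1],\qquad \phi\colon G\otimes K_{\overline Y}^{-1}\to U[1].$$
The fibre of $\psi$ is $I|_D$. So the framing identifies $(U,G,\psi)$ with a map $s\colon W\to G$, where $U=\{W\to G\}$.

Restrict to the open locus where $G$ is a flat family of sheaves of dimension at most one. Their codimension is at least two, so $\Ext^{\leqslant1}(G\otimes K_{\overline Y}^{-1},W)=0$. Hence $\phi$ lifts uniquely to a Higgs field $G\otimes K^{-1}_{\overline Y}\to G$, and has no higher homotopies. By the spectral construction, this locus is the stack of maps $W\to F$ on $\Tot(K_{\overline Y})$, with $G=p_*F$ and $I=\{W\to F\}$. It contains $P^W$ as an open substack. This gives the obstruction theory.

The filtration \eqref{eq:orlov} induces a three-step filtration of $\TT$, which is self-dual for the trace pairing. Its middle piece vanishes, because $\mathbf Rp_*\oO(-D)=0$. The quotient piece is
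$$A=\RHom_{\overline X}\big(p^*U,p^*(G\otimes K_{\overline Y}^{-1})(-2D)\big)[1]\cong\RHom_{\overline Y}(U,G),$$
since $\mathbf Rp_*\oO(-2D)=K_{\overline Y}[-1]$. This complex is the cone of $\RHom_Y(G,G)\to\RHom_Y(W,G)$, so it has amplitude $[-1,2]$ and is a half. The standard resolution of $G$ by pull-backs from $S$ gives
$$[\RHom_Y(G,G)]=\langle\FF,\FF\rangle-\langle\FF,\FF L_1\ft\rangle,$$
and the class of $A$ follows. All these constructions are natural, hence equivariant.

If $W=\oO$, the trace splits off $\mathbf R\Gamma(\oO(-D))=0$ from $\TT$. The trace-free part of $\mathbf R\mathcal Hom(I,I)$ is supported in $X$, which proves the last claim.
\end{proof}

\subsection{Compactness}\label{sec:fixed}

For a $T$-fixed pair, write $\pi_*F=\bigoplus_kF_k\ft^{-k}$. The fibre coordinates act as commuting maps
$$x\colon F_k\to F_{k+1}\otimes L_1,\qquad y\colon F_k\to F_{k-1}\otimes L_2 .$$
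A \emph{graded class} is a finitely supported sequence $\gamma=(\beta_k,n_k)_{k\in\mathbb Z}$, where each term is either zero or has $\beta_k\neq0$ effective. Its \emph{depth} is the least $j\geqslant0$ such that all terms with $k<-j$ vanish. Let $P^W_\gamma\subseteq(P^W)^T$ be the open and closed locus where $([F_k],\chi(F_k))=(\beta_k,n_k)$, and put $P_\gamma=P_\gamma^{\oO}$.

A $T$-fixed pair on $\overline X$ is supported in $X$ if and only if it is set theoretically supported on $S$. The latter is a closed condition, so $P^W_\gamma$ is projective. We give it the obstruction theory $\TT^T$, oriented by the half $A^T$.

We orient $P_n(X,\beta)$ by $(-1)^{\beta L_2+n}$ times the orientation of Lemma \ref{lem:ori}, and define
\begin{equation}\label{eq:def}
\int_{[P_n(X,\beta)]^{\vir}}\Phi(\FF)=(-1)^{\beta L_2+n}\sum_\gamma\int_{[P_\gamma]^{\vir}}\frac{\Phi(\FF)}{e(\sV(\FF)-\sV(\FF)^T)}\in\mathbb Q[t^{\pm1}].
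\end{equation}
The sum is over graded classes with $\sum_k(\beta_k,n_k)=(\beta,n)$. By (V3) and Lemma \ref{lem:ori}, this is the ordinary equivariant integral whenever $P_n(X,\beta)$ is proper.

For $\gamma$ of depth $j\geqslant1$, put $\nu(\gamma)=n_{-j}+\beta_{-j}(M+jL_2)$.

\begin{lem}\label{lem:depth}
Let $\gamma$ have depth $j\geqslant1$ and $\sum_k\beta_k\leqslant\beta$. If $P_\gamma\neq\varnothing$, then $j<\omega\beta$ and $\nu(\gamma)>0$.
\end{lem}

\begin{proof}
Take a pair in $P_\gamma$. The sheaf $F_{-j}$ is generically generated by the sections $x^iy^{i+j}s$, and $y^{j+1}s=0$. So $(F_{-j}\otimes L_2^j,y^js)$ is a stable pair on $S$, which gives $\chi(F_{-j}\otimes L_2^j)\geqslant1-g(\beta_{-j})$. For $0\leqslant k\leqslant j$, the map $y^{j-k}\colon F_{-k}\to F_{-j}\otimes L_2^{j-k}$ is generically surjective. Hence $(j+1)\beta_{-j}\leqslant\beta$. This bounds $j$, and \eqref{eq:M} gives $\nu(\gamma)\geqslant1$.
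\end{proof}

\subsection{Comparison of virtual classes}

A row $\rho$ is determined by the graded class of $\sF_\rho$, which has depth zero.

\begin{prop}\label{prop:row}
Let $\gamma$ have depth zero. If $\gamma$ is not the graded class of a row, then $P_\gamma=\varnothing$. If it is the class of $\rho$, then $P_\gamma\cong S_\rho$, and under this isomorphism
$$[\FF]=\sF_\rho,\qquad [A^T]=\sT_\rho,\qquad [P_\gamma]^{\vir}=[S_\rho]^{\vir}.$$
Moreover, $P_\gamma$ is as in \textup{(V1)}.
\end{prop}

\begin{proof}
We work in families. Since $F_{-1}=0$, we have $ys=0$. So $y$ factors through the cokernel of $s$, which is finite over the base, and hence $y=0$ by purity. It follows that $F_i'=F_i\otimes L_1^i$, with the section $x^is$, is a family of stable pairs on $S$. The maps $x\colon F_i'\to F_{i+1}'$ respect the sections. Conversely, every such chain defines a family in $P_\gamma$.

By \cite[Prop.~B.8]{PT} and \cite[Lem.~A.4]{KT}, the dual of the complex $\{\oO\to F_i'\}$ is a sheaf $\cJ_i=\cI_i(\mathcal C_i)$ with a section. Here $\mathcal C_i$ is the support of $F'_i$ and $\cI_i\supseteq\oO(-\mathcal C_i)$ is a family of ideals of points. Dually, $x$ is a map $\cJ_{i+1}\to\cJ_i$ respecting the sections. Such a map extends over codimension two to a fibrewise non-zero section of $\oO(\mathcal C_i-\mathcal C_{i+1})$. It is therefore the same as a relative effective divisor $\cD_i=\mathcal C_i-\mathcal C_{i+1}$ with $\cI_{i+1}(-\cD_i)\subseteq\cI_i$. This proves the claims about $P_\gamma$ and $[\FF]$.

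Writing $u_i=\cJ_i^\vee$, so that $F'_i=1-u_i$ and $u_{\ell+1}=1$, we obtain
$$[A^T]=\langle1,1-u_0\rangle+\sum_{i=0}^\ell\langle1-u_i,u_i-u_{i+1}\rangle=\sum_{i=0}^\ell\langle u_i,u_{i+1}-u_i\rangle=\sT_\rho .$$

Now consider the torus which scales the fibres of $p$. It does not preserve $\theta$, but the obstruction theory is equivariant for it. It acts trivially on the scheme $P_\gamma$, because $y=0$. The term $A^T$ of the half has weight zero and its dual term has non-zero weight. Hence $\TT^T=A^T\oplus(A^T)^\vee[-2]$ with the hyperbolic form, and the obstruction theory factors through $(A^T)^\vee$. At each point, $H^{-1}(A^T)$ vanishes as a summand of $H^{-1}(\TT^T)$, and $H^2(A^T)^*$ vanishes as the moving part of the Zariski tangent space.

So $A^T=\{A^0\to A^1\}$ gives a perfect obstruction theory, and $C$ lies in $A^1\subseteq A^1\oplus A^{1*}$. This subbundle is positive by the proof of Lemma \ref{lem:ori}. By (V1), $[P_\gamma]^{\vir}$ is the virtual class of this perfect obstruction theory. By Siebert's formula, it equals $[S_\rho]^{\vir}$.
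\end{proof}

If $P_n(X,\beta)\cong P_n(S,\beta)$, the last two paragraphs apply to $A$ itself. They show that $[P_n(X,\beta)]^{\vir}$ is $(-1)^{\beta L_2+n}$ times the virtual class of the pairs obstruction theory on $Y$. This is the orientation used in \cite[Prop.~4.2]{CKM}.

\section{Invariants}

\subsection{A recursion}

A \emph{tautological class} $f(F)$ of a graded $K$-class $F=\sum_kF_k\ft^{-k}$ is a polynomial in the classes $\int_S\ch_i(F_k)\cup\alpha$. If the $F_k$ are equivariant for a further torus, we use equivariant Chern characters. By Grothendieck-Riemann-Roch and the K\"unneth formula, the Chern classes of $\langle F_k,F_lL\rangle$ and $\langle L,F_k\rangle$ are tautological for every line bundle $L$ on $S$.

\begin{prop}\label{prop:rec}
Let $\gamma$ have depth $j\geqslant1$, and suppose $\nu=\nu(\gamma)>0$. Let $\fw$ be a new character with $c_1(\fw)=w$, and put $W_*=M^{-1}(L_2\ft^{-1})^{-j}\fw^{-1}$. For every tautological class $f$, we have
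$$\int_{[P_\gamma]^{\vir}}f(\FF)=-\sum_{\gamma',\rho}\Res_{w=0}\int_{[P_{\gamma'}]^{\vir}\times[B_\rho]^{\vir}}\frac{w^{\nu-1}f(\sF)}{e\big(\sV(\sF)^T+\langle W_*,\sF\rangle^T-\sV(\FF')^T-\sT_\rho\big)} .$$
Here $\FF'$ is the universal sheaf of $P_{\gamma'}$ and $\sF=\FF'+W_*\sF_\rho$. The sum is over graded classes $\gamma'$ and non-empty rows $\rho$ such that $\sF$ has graded class $\gamma$.
\end{prop}

\begin{proof}
Let $Q=P_\gamma^{\oO\oplus W_*}$. The torus $T'=\C^*$ with character $\fw$ acts on $Q$ by scaling $W_*$. As $Q$ is projective, the $T'$-equivariant integral of $f$ over $[Q]^{\vir}$ is a polynomial in $w$. Since $\nu\geqslant1$, we get
\begin{equation}\label{eq:zero}
\Res_{w=0}\;w^{\nu-1}\int_{[Q]^{\vir}}f(\FF)=0 .
\end{equation}

We now localize. A $T'$-fixed pair is the direct sum of an $\oO$-pair and a $W_*$-pair, so
$$Q^{T'}=\bigsqcup_{\gamma'+\gamma''=\gamma}P_{\gamma'}\times P^{W_*}_{\gamma''}.$$
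The fixed parts of the obstruction theory and of the half are the direct sums of those of the two factors.

Both $\gamma'$ and $\gamma''$ vanish in degrees below $-j$, and $W_*$ sits in degree $-j$. So tensoring with $W_*^{-1}$ identifies $P_{\gamma''}^{W_*}$, together with its obstruction theory and half, with a moduli space of depth zero. By Proposition \ref{prop:row}, it is empty or isomorphic to some $S_\rho$, with universal sheaf of class $W_*\sF_\rho$. By (V2), Lemma \ref{lem:ori} and Theorem \ref{thm:GT}, the virtual class of the product pushes forward to $[P_{\gamma'}]^{\vir}\times[B_\rho]^{\vir}$.

On this component the half of $Q$ has class $\sV(\sF)^T+\langle W_*,\sF\rangle^T$, by Proposition \ref{prop:half}. Its fixed part is $\sV(\FF')^T+\sT_\rho$. By (V3) and Lemma \ref{lem:ori}, the component therefore contributes to \eqref{eq:zero} the residue displayed in the proposition.

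It remains to treat the empty row, for which $\gamma'=\gamma$. The moving part is then $\langle W_*,\FF\rangle^T$, which has rank $\nu$ and weight $\fw$. Its inverse Euler class is $w^{-\nu}(1+O(w^{-1}))$, and $f(\FF)$ does not depend on $w$. So this component contributes exactly $\int_{[P_\gamma]^{\vir}}f(\FF)$.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ be a graded class of depth $j<\omega\beta$ with $\sum_k\beta_k\leqslant\beta$. We claim that, for all tautological $f$,
\begin{equation}\label{eq:graded}
\int_{[P_\gamma]^{\vir}}f(\FF)=\sum_\Delta(-1)^r\Res\int_{[B_\Delta]^{\vir}}\frac{w_1^{\nu_1-1}\cdots w_r^{\nu_r-1}f(\sF_\Delta)}{e(\mathsf N_\Delta^T)},
\end{equation}
where the sum is over diagrams such that $\sF_\Delta$ has graded class $\gamma$. We use induction on $\omega\cdot\sum_k\beta_k$.

If $j=0$, these diagrams have $r=0$ and $\mathsf N_\Delta^T=0$. The claim follows from Proposition \ref{prop:row} and Theorem \ref{thm:GT}.

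If $j\geqslant1$, they have $r\geqslant1$, $j_r=j$ and $\nu_r=\nu(\gamma)$. For $\nu(\gamma)\leqslant0$ there are no such diagrams, and $P_\gamma=\varnothing$ by Lemma \ref{lem:depth}. For $\nu(\gamma)>0$, a diagram $\Delta$ is the same as a pair $(\gamma',\rho_r)$ as in Proposition \ref{prop:rec}, together with a diagram $\Delta'$ of graded class $\gamma'$. Apply that proposition with $w=w_r$, and expand the inverse Euler class in powers of $w_r^{-1}$. Taking the residue and integrating over $[B_{\rho_r}]^{\vir}$ leaves a tautological class of $\FF'$. The induction hypothesis applies to it and substitutes $\sF_{\Delta'}$ for $\FF'$. After this substitution, the expansion in $w_r^{-1}$ is the expansion for $|w_1|,\dots,|w_{r-1}|\ll|w_r|$. The denominators multiply to $e(\mathsf N_\Delta^T)$, because
$$\mathsf N_\Delta^T=\mathsf N_{\Delta'}^T+\big(\sV(\sF_\Delta)^T+\mathsf E_r-\sV(\sF_{\Delta'})^T-\sT_{\rho_r}\big).$$
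This proves \eqref{eq:graded}.

Finally, expand the integrand of \eqref{eq:def} in powers of $t^{-1}$. Its coefficients are tautological, so \eqref{eq:graded} applies to each of them. After substituting $\sF_\Delta$, this is the expansion for $|w_a|\ll|t|$. We have $\mathsf N_\Delta=\mathsf N_\Delta^T+\sV(\sF_\Delta)-\sV(\sF_\Delta)^T$, and classes of depth at least $\omega\beta$ do not contribute by Lemma \ref{lem:depth}. Summing over $\gamma$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pg}]
The integrand depends on $H_\delta$ only through $c_1(\oO(\cD))$. Hence it involves only classes from $\mathrm{Pic}(S)$ and the class $h=c_1(\oO(\cD))|_{\pt\times H_\delta}$. For $p_g(S)>0$, the push-forward of $h^i\cap[H_\delta]^{\vir}$ to $\mathrm{Pic}(S)$ is $\mathrm{SW}(\delta)$ times a point if $i=0$, and zero if $i>0$ \cite[Thm.~6]{GT}. This gives the first claim. For the others, note that a row contributes $\sum_i(i+1)\delta_i$ to $\beta$ and $\sum_i(i+1)h_i$ to $\tau([\pt])$.
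\end{proof}

\begin{rmk}
For the diagram with the single row $(m,\beta)$, we have $\mathsf N_\Delta=\langle\sF_\Delta,\sF_\Delta L_1\rangle\ft$, and $[B_\Delta]^{\vir}$ is the push-forward of $[P_n(S,\beta)]^{\vir}$. This is the integral which is rewritten as \eqref{eq:CKM} in \cite{CKM}. If $P_n(X,\beta)\cong P_n(S,\beta)$, every other diagram has a graded class $\gamma$ with $P_\gamma=\varnothing$, and their terms sum to zero by \eqref{eq:graded}. So Theorem \ref{thm:main} contains Theorem \ref{thm:CKM}.
\end{rmk}

\begin{exam}
Let $S=\PP^1\times\PP^1$ and $L_1=L_2=\oO(-1,-1)$. Take $\beta=2\sigma$ with $\sigma$ a ruling, $n=3$, $M=\oO$, $\omega=-L_1$ and $\Phi=\tau([\pt])$. The moduli space is proper of virtual dimension three, so the invariant must vanish. There are three diagrams.
\begin{itemize}
\item The row $(1,2\sigma)$ gives an integral over $S\times\PP^2$, equal to $(c_2(S)+3\beta^2+2\beta K_S)t^{-2}=-4t^{-2}$.
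\item The row $(0,0;0,\sigma)$ gives $\int_{\PP^1}2h\,t^{-2}=2t^{-2}$.
\item For $\rho_0=\rho_1=(0,\sigma)$ and $j_1=1$, we have $B_\Delta=\PP^1\times\PP^1$, $\nu_1=1$ and $\mathsf N_\Delta^T=(1-\oO(-1,-1))\fw_1$. The term is $\int(h+h')^2t^{-2}=2t^{-2}$.
\end{itemize}
The two kinds of thickened pairs together cancel the pole of the surface contribution.
\end{exam}

\subsection{Carlsson-Okounkov numbers}

Assume the hypotheses of Theorem \ref{thm:CKM}, and also $L_1L_2=2$. Put $L_0=\oO$, and define classes on $S^{[m]}$ by
$$\sK_i=\oO^{\oplus\chi(L_i(\beta))}-L_i(\beta)^{[m]},\qquad i=0,1,2 .$$
Since $\chi(L_1)=\chi(L_2)=0$, Riemann-Roch gives their ranks as
$$a_0=1-\beta K_S-n,\qquad a_1=-\beta L_2-n,\qquad a_2=-\beta L_1-n .$$
For a class $\sK$ of rank $a$, write $e_z(\sK)=\sum_kc_k(\sK)z^{a-k}$. Consider the rational function
$$\Psi(h)=(-1)^{\beta L_2+n}\int_{S^{[m]}}\frac{h^n\,e_{1+h}(\sK_1)\,e_{1-h}(\sK_2^\vee)}{e_h(\sK_0)}\,c(T_{S^{[m]}}(L_1)).$$

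\begin{prop}\label{prop:res}
We have
$$P_{n,\beta}([\pt])=(-1)^{\beta K_S}\CO_m-\Res_{h=1}\Psi-\Res_{h=-1}\Psi .$$
Both residues vanish if $\sK_1$ and $\sK_2$ are classes of vector bundles.
\end{prop}

\begin{proof}
Integrating over $\PP^{\chi(\beta)-1}$ in \eqref{eq:CKM} gives $P_{n,\beta}([\pt])=\Res_{h=0}\Psi$. The finite poles of $\Psi$ lie in $\{0,1,-1\}$. Since $n+a_1+a_2-a_0=-1$, at infinity we have
$$\Psi(h)=(-1)^{\beta L_2+n+a_2}\,\CO_m\,h^{-1}+O(h^{-2}).$$
The sign equals $(-1)^{\beta K_S}$, and the formula follows from the residue theorem. For a vector bundle $\sK$, the expression $e_z(\sK)$ is a polynomial in $z$, which proves the last claim.
\end{proof}

Recall that a line bundle is \emph{$(m-1)$-very ample} if its sections surject onto every subscheme of length $m$. If $L_i(\beta)$ is $(m-1)$-very ample and has no higher cohomology, then $\sK_i$ is the class of the kernel bundle of evaluation.

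\begin{proof}[Proof of Theorem \ref{thm:CO}]
The divisor $-K_S$ is nef and $K_S^2=L_1^2+L_2^2+4\geqslant4$. So $S$ is a weak del Pezzo surface, and $b_1(S)=p_g(S)=0$. Consider the condition
\begin{itemize}
\item[$(\star)$] $\sK_1$ and $\sK_2$ are classes of vector bundles, on $S$ or on a deformation of $S$.
\end{itemize}
Since $\Psi$ is deformation invariant, $(\star)$ implies $P_{n,\beta}([\pt])=(-1)^{\beta K_S}\CO_m$. It also implies $a_1,a_2\geqslant0$, which is the inequality in the theorem.

If $\chi(\beta)\leqslant0$, then the invariant vanishes. Moreover $\chi(\beta)=m+a_0$ gives $n>-\beta K_S$, so the theorem holds. If $m=0$, then $n=\chi(\oO_C)$ for $C\in|\beta|$. A non-zero section of $L_i|_C$ would move $C$ off the zero section, so $n+\beta L_i=\chi(L_i|_C)\leqslant0$ for $i=1,2$. This gives $(\star)$. From now on we assume $\chi(\beta)\geqslant1$ and $m\geqslant1$.

\medskip
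\noindent\textbf{Case 1: $K_S^2\leqslant7$.} Deform $S$ to a del Pezzo surface $S'$, and identify the Picard groups. Let $E$ be the class of a $(-1)$-curve of $S'$. By Riemann-Roch, it is represented by an effective divisor on $S$ with $\chi(\oO_E)=1$. One of $L_1E$, $L_2E$ is $0$ and the other is $-1$; say $L_iE=0$. A nef class of anticanonical degree at least two on $S$ is base point free \cite[Thm.~III.1]{Har}. This applies to $L_i^{-1}$, so $L_i|_E$ is trivial. Therefore $E$ lifts to a curve $E'\subseteq X$ disjoint from $S$.

Suppose $\beta-E$ is effective or zero on $S$, and take $C_0\in|\beta-E|$. Then
$$\chi(\oO_{E'\sqcup C_0})=1+n-m+\beta E .$$
If this were at most $n$, adding points would give an element of $P_n(X,\beta)\setminus P_n(S,\beta)$. Hence $\beta E\geqslant m$. If instead $\beta-E$ is not effective, then $H^0$ and $H^2$ of this class vanish, so
$$0\geqslant\chi(\beta-E)=\chi(\beta)-\beta E-1 .$$

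In both cases $\beta E\geqslant0$. The $(-1)$-curves generate the cone of curves of $S'$, so $\beta$ is nef on $S'$. As $\beta\neq0$, this gives $\chi(\beta)\geqslant2$, and then $\beta E\geqslant1$ in both cases. Thus $\beta+K_{S'}$ is nef on $S'$, hence effective or zero. The class $-K_{S'}-E$ is effective, having $\chi=K_S^2-1>0$ and no $H^2$. So $\beta-E$ is effective on every del Pezzo deformation of $S$, and on $S$ by semicontinuity.

We conclude that $\beta E\geqslant m$ for every $E$. Hence $(\beta+L_i)E\geqslant m-1$ for $i=1,2$. On a del Pezzo surface of degree $4,\dots,7$, a line bundle is $k$-very ample if it has degree at least $k$ on all $(-1)$-curves \cite{DR}. So the bundles $L_i(\beta)$ are $(m-1)$-very ample on $S'$. Being nef, they have no higher cohomology, and $(\star)$ holds.

\medskip
\noindent\textbf{Case 2: $K_S^2\geqslant8$.} Now $S$ is $\PP^2$ or a Hirzebruch surface $\FF_e$ with $e\leqslant2$. All $(\beta,n)$ satisfying our hypotheses are listed in \cite[Prop.~3.9, Rem.~3.10]{CKM}. The entries with $n>\min(-\beta L_1,-\beta L_2)$ are a line or a fibre with $n\geqslant2$, and the class $(1,1)$ with $n\geqslant3$ for $L_1=L_2=\oO(-1,-1)$ on $\FF_0$. Their invariants vanish \cite[App.~A]{CKM}.

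For the other entries, we use the criteria recalled in the proof of \cite[Prop.~4.1]{CKM}. The bundle $\oO_{\PP^2}(d)$ is $k$-very ample if $k\leqslant d$. On $\FF_e$, with section $B^2=-e$ and fibre $F$, the class $aB+bF$ is $k$-very ample if $k\leqslant\min(a,b-ea)$. Every remaining entry with $m\geqslant1$ has $m\leqslant3$, and both bundles $L_i(\beta)$ satisfy these inequalities with $k=m-1$. They are nef on a toric surface, so they have no higher cohomology. Again $(\star)$ holds.
\end{proof}

\subsection{A counterexample}\label{sec:counter}

\begin{prop}
Let $S$ be the blow-up of $\PP^1\times\PP^1$ in general points $p_1,\dots,p_{10}$, with exceptional curves $E_i$. Put $\beta=(2,3)-\sum_iE_i$, $L_1=\oO(E_1-E_2)$ and $L_2=K_S\otimes L_1^{-1}$. Then $L_1L_2=2$ and $P_0(X,\beta)\cong P_0(S,\beta)$. We have $m=1$ and $\CO_1=12$, but $P_{0,\beta}=20$.
\end{prop}

\begin{proof}
We have $\beta^2=2$, $\beta K_S=\beta L_1=0$, $g(\beta)=2$ and $c_2(S)=14$. This gives the values of $m$ and $\CO_1$. The curves of type $(2,3)$ through the ten points form a general, hence Lefschetz, pencil, with two further base points $p_{11},p_{12}$. The two parts of a reducible curve of type $(2,3)$ have intersection number at least two. So every $C\in|\beta|$ is integral, with at most one node.

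We claim that the degree zero bundles $L_1,L_2$ are non-trivial on the normalization $\widetilde C$ of every such $C$. For $L_1=\oO(p_1-p_2)$ this is clear, as $\widetilde C$ has positive genus. If $C$ is smooth, then
$$L_2|_C=K_C(p_2-p_1-p_{11}-p_{12}),$$
which is non-trivial because $p_2$ is a base point of $|K_C+p_2|$. If $C$ is nodal, then
$$L_2|_{\widetilde C}=K_{\PP^1\times\PP^1}|_{\widetilde C}\,(2p_2+p_3+\dots+p_{10}).$$
Nodal curves of type $(2,3)$ form a 10-dimensional family, and on each of them the 10-tuples making this bundle trivial have dimension nine. Since $10+9<20$, this does not occur for general points.

For any stable pair of class $\beta$ on $X$, the sheaf $\pi_*F$ is torsion free of rank one on some $C\in|\beta|$. Hence
$$\Hom(\pi_*F,\pi_*F\otimes L_i)\subseteq H^0(\widetilde C,L_i)=0 .$$
So $x=y=0$, also in families, and $P_0(X,\beta)\cong P_0(S,\beta)$.

Finally, $\chi(\beta)=2$, $\chi(L_i(\beta))=1$ and $T_{S^{[1]}}(L_1)=T_S\otimes L_1$. With $z=\beta+h$ and $h^2=0$, formula \eqref{eq:CKM} gives
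\begin{align*}
P_{0,\beta}&=\int_{S\times\PP^1}z\,\frac{1+(L_1-L_2)+(c_2(S)-L_1L_2)}{(1+z+L_1)(1-z-L_2)}=\int_{S\times\PP^1}z\,\big(c_2(S)+z^2+zK_S\big)\\
&=c_2(S)+3\beta^2+2\beta K_S=20 .\qedhere
\end{align*}
\end{proof}

\end{document}
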